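# A short proof of the quantization rule for homoclinic resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bony, Fujiié, Ramond and Zerzeri proved that the resonances generated by a barrier top with $K$ transversal homoclinic orbits agree, up to $o(h/|\ln h|)$, with the zeros of an explicit $K\times K$ determinant. We give a short proof that does not use the theory of the microlocal Cauchy problem at a hyperbolic fixed point. It consists of Green's formula for the Van Vleck kernel in a ball where the potential is concave, followed by one Grushin problem of rank $K$. It also gives exact multiplicities and the remainder $O(h^{1+\zeta})$.

## 1. The result

Let $P=-h^2\Delta+V$ on $\mathbb R^n$, $n\ge1$, with symbol $p=|\xi|^2+V(x)$, and let $E_0>0$. We make the assumptions of [1, Theorem 4.5].

**(H1)** $V$ is smooth and real. It extends holomorphically to a sector $\{|\operatorname{Im}x|\le\delta_0\langle x\rangle,\ |x|\ge R_0\}$ and tends to $0$ at infinity there.

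**(H2)** $V(x)=E_0-\frac14|Lx|^2+O(|x|^3)$, where $L=\operatorname{diag}(\lambda_j)$ and $0<\lambda_1\le\dots\le\lambda_n$.

Put $\lambda=\lambda_1$ and $\mu=\frac12\operatorname{tr}L$. Let $\Lambda_\pm$ be the Lagrangian manifold of points whose trajectory tends to $0\in T^*\mathbb R^n$ as $t\to\mp\infty$.

**(H3)** Every bounded trajectory of energy $E_0$ lies in $\Lambda_+\cap\Lambda_-$.

**(H4)** $\Lambda_+\cap\Lambda_-\setminus\{0\}$ consists of trajectories $\gamma_k=(x_k,\xi_k)$, $1\le k\le K$, along which $T\Lambda_+\cap T\Lambda_-=\mathbb RH_p$.

**(H5)** The vectors $g^k_\pm=\lim_{t\to\mp\infty}e^{\mp\lambda t}x_k(t)$ satisfy $g_+^k\cdot g_-^\ell\ne0$ for all $k,\ell$.

Let $A_k=\int_{\gamma_k}\xi\cdot dx$, and let $\nu_k$ be the Maslov index of $\Lambda_+$ along $\gamma_k$. Parametrize $\Lambda_+$ near $\gamma_k$ by trajectories $\gamma_k(t,y')$, $y'\in\mathbb R^{n-1}$, with $\gamma_k(t,0)=\gamma_k(t)$. Put
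$$D_k(t)=|\det\partial_{(t,y')}x_k(t,0)|^{1/2},\qquad \mathcal M_k^+=\lim_{t\to-\infty}e^{-\mu t}D_k(t),\qquad \mathcal M_k^-=\lim_{t\to+\infty}e^{(\lambda-\mu)t}D_k(t).$$
Section 3 shows that all these limits exist and that $\mathcal M_k^\pm>0$. Write
$$z=E_0+h\sigma,\qquad s=(\mu-i\sigma)/\lambda,$$
and define, with principal branches,
$$M_{k\ell}(z)=h^{s-\frac12}\,e^{iA_k/h-\frac{i\pi}2(\nu_k+\frac12)}\,\Gamma(s)\sqrt{\frac\lambda{2\pi}}\;\frac{\mathcal M_k^+}{\mathcal M_k^-}\,|g_-^\ell|\,\big(i\lambda\, g_+^k\cdot g_-^\ell\big)^{-s}.\tag{1}$$
The *pseudo-resonances* are the zeros of $Z(z)=\det(I-M(z))$. We work in
$$\Omega_C=\Big\{E_0+h\sigma:\ |\operatorname{Re}\sigma|\le C,\ \ -\tfrac12\sum_{j\ge2}\lambda_j-\frac C{|\ln h|}\le\operatorname{Im}\sigma\le C\Big\}.$$
In this set, for small $h$,
$$s=O(1),\qquad \operatorname{Re}s\ge\tfrac13,\qquad h^{s-1/2}=O(1),\qquad M=O(1).\tag{2}$$

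**Theorem.** *Assume (H1)–(H5). There is $\zeta>0$ such that the following holds for every $C>0$ and all small $h$. Let $\mathcal N$ be the union of the open discs of radius $h^{1+\zeta}$ centred at the pseudo-resonances.*

*(a) $P$ has no resonance in $\Omega_C\setminus\mathcal N$. For each $\chi_0\in C_c^\infty(\mathbb R^n)$ there is $N$ such that $\|\chi_0(P-z)^{-1}\chi_0\|=O(h^{-N})$ uniformly on this set.*

*(b) Each component of $\mathcal N$ that meets $\Omega_C$ is a union of at most $K$ discs. It contains as many resonances as pseudo-resonances, counted with multiplicity.*

### Previous results

Theorem 4.5 of [1] states that, in this window with a neighbourhood of an exceptional set removed, resonances and pseudo-resonances are at distance $o(h/|\ln h|)$ as sets. It also gives the resolvent bound at distance $\delta h/|\ln h|$ from the pseudo-resonances. Both statements follow at once from the theorem above.

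The proof in [1, §§8, 9, 11] is the only one I know. It rests on the 58-page paper [2], which proves existence, uniqueness and a transition formula for the microlocal Cauchy problem at the fixed point, using the expandible symbols of Helffer and Sjöstrand [9]. The uniqueness part was later simplified in [3], which also shows that the exceptional set plays no role in this window. The transition formula of [2] was still needed.

For multiplicities, [1, Proposition 4.6] gives a lower bound, and [1, §1.2] calls the missing upper bound the main weakness of the method. A better remainder is obtained in [1, §4.5] when $K=1$.

### What is new

The main contribution is the proof. The equality of multiplicities and the power remainder for every $K$ are by-products. There are three simplifications.

1. **No Cauchy problem is solved at the fixed point.** The local propagator decays like $e^{-\mu t}$, so its Laplace transform converges absolutely in $\Omega_C$. Green's formula then represents every solution, which gives uniqueness and the transition formula together.
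2. **No expansions in time are needed.** Concavity of $V$ bounds all derivatives of the two-point action, by the maximum principle. One pointwise computation and interpolation then give its asymptotics.
3. **Absence and existence of resonances are proved together**, by one Grushin problem and Rouché's theorem.

Several ideas are borrowed. Time integrals of WKB states appear in [9, 2], and the Gamma function arises from such an integral in [2]. Improving a symbol by going around the loops comes from [1]. The first part of Lemma 2 is known [9, 4]. Lemma 3 is a statement of Shilnikov type; compare [5]. Grushin problems for closed orbits go back to [8]. We use no result from these papers.

The other theorems of [1], on deeper zones, tangencies and several barriers, are not treated here.

## 2. Standard tools

All objects depend on $h$, which runs through a sequence tending to $0$, and on $z(h)\in\Omega_C$. An estimate valid along every such sequence is uniform.

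A family is *tempered* if its norm ($L^2$ for functions) is $O(h^{-N})$ for some $N$. We write $\mathrm{WF}$ for the semiclassical wavefront set, and "$u=v$ at $\rho$" for $\rho\notin\mathrm{WF}(u-v)$. For $m=m(h)$ lying between two powers of $h$, the class $S(m)$ consists of functions that are $O(m)$ with all derivatives.

Besides the pseudodifferential calculus, Egorov's theorem and stationary phase [13], we use the following facts.

**(A) Non-stationary phase.** Let $F$ be tempered. Then $\int e^{i\phi/h}aF\,dy=O(h^\infty)$, uniformly for real $\phi$ and for $a$ in bounded subsets of $C^\infty$, provided $\{(y,-\nabla\phi(y)):y\in\operatorname{supp}a\}$ stays in a fixed compact set disjoint from $\mathrm{WF}(F)$.

**(B) The propagator at one short time** [7]. All derivatives of $V$ are bounded. Hence, for a small fixed $t_0>0$, any two points $x,y$ are joined in time $t_0$ by a unique trajectory $q$, and $e^{-it_0(P-E_0)/h}$ has the Van Vleck kernel
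$$(2\pi ih)^{-n/2}e^{i\Phi/h}\,|\det\Phi''_{xy}|^{1/2}\,b^0,\qquad b^0-1\in S(h).$$
Here $\Phi=\int_0^{t_0}\big(\frac14|\dot q|^2+E_0-V(q)\big)d\tau$.

**(C) WKB propagation in finite time** [11]. Let $t_1<t_2$. Suppose that the sheet of $\Lambda_+$ through $\gamma_k(t_j)$ is locally the graph of $\nabla\phi_j$, with $\phi_j(x_k(t_j))=\int_{-\infty}^{t_j}\xi_k\cdot dx_k$. Let $u$ be tempered, with $\mathrm{WF}((P-z)u)$ disjoint from $\gamma_k([t_1,t_2])$.

If $u=a_1e^{i\phi_1/h}$ at $\gamma_k(t_1)$ with $a_1\in S(m)$, then $u=a_2e^{i\phi_2/h}$ at $\gamma_k(t_2)$ with $a_2\in S(m)$. The numbers $n_j=e^{-i\sigma t_j}D_k(t_j)a_j(x_k(t_j))$ satisfy $n_2=e^{-i\pi\nu/2}n_1+O(hm)$, locally uniformly in $t_2$. Here $\nu$ is the Maslov index of the arc, which is $0$ if $D_k$ does not vanish on it. The sign convention is that of [1, §11.2].

**(D) Complex distortion** [10]. Let $\Theta(x)=\varrho(|x|)x$, where $\varrho$ is smooth and nondecreasing, vanishes exactly on $[0,R]$, and equals $1$ beyond $R+1$. Let $P_\theta$ be the distortion of $P$ by $x\mapsto x+i\theta\Theta(x)$, with $R$ large and then $\theta>0$ small and fixed. Near $E_0$, the operator $P_\theta-z:H^2\to L^2$ is Fredholm of index $0$, and the resonances, with multiplicities, are the eigenvalues of $P_\theta$. We take $R$ so large that $\{|x|<R\}$ contains $\operatorname{supp}\chi_0$ and all the curves $x_k$. Then $\chi_0(P-z)^{-1}\chi_0=\chi_0(P_\theta-z)^{-1}\chi_0$.

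**(E) Schur complement** [12]. Let $R_-:\mathbb C^K\to L^2$ and $R_+:L^2\to\mathbb C^K$ be holomorphic in $z$. Suppose that
$$\mathcal P=\begin{pmatrix}P_\theta-z&-R_-\\R_+&0\end{pmatrix}\quad\text{has an inverse}\quad\begin{pmatrix}E&E_+\\E_-&E_{-+}\end{pmatrix}.$$
Then the eigenvalues of $P_\theta$ are the zeros of $\det E_{-+}$, with the same multiplicities. Away from them, $(P_\theta-z)^{-1}=E-E_+E_{-+}^{-1}E_-$.

The next lemma is the usual outgoing condition. Let $\Sigma=\{p=E_0,\ |x|\le R\}$.

**Lemma 1.** *Let $u$ and $v=(P_\theta-z)u$ be tempered. If the backward $H_p$-orbit of a point of $\mathrm{WF}(u)$ misses $\mathrm{WF}(v)$, then it stays in $\mathrm{WF}(u)\cap\Sigma$. If $v=O(h^\infty)$ and $\mathrm{WF}(u)=\emptyset$, then $u=O(h^\infty)$.*

*Proof.* The principal symbol of $P_\theta$ is $p_\theta=((I+i\theta\, d\Theta)^{-1}\xi)^2+V(x+i\theta\Theta)$, and $d\Theta$ is symmetric with $d\Theta\ge\varrho I$. By (H1) and Cauchy's estimates, for $|x|\ge R$ the potential term has modulus at most $E_0/4$ and imaginary part at most $\theta\varrho E_0/4$. Thus, for $|x|\ge R$,
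$$|p_\theta-E_0|\ge E_0/4\ \text{ if }|\xi|^2\le E_0/2,\qquad \operatorname{Im}p_\theta\le-\theta\varrho|\xi|^2/2\ \text{ otherwise}.$$
So $|p_\theta-E_0|\gtrsim\langle\xi\rangle^2$ outside any neighbourhood of $\Sigma$. The elliptic parametrix gives the last assertion, and also $\mathrm{WF}(u)\subset\Sigma\cup\mathrm{WF}(v)$.

Near $\Sigma$ we have $\operatorname{Im}p_\theta\le0$. By propagation of singularities [6, Theorem E.47], $\mathrm{WF}(u)\setminus\mathrm{WF}(v)$ is locally invariant under the backward flow of $H_{\operatorname{Re}p_\theta}$. This field equals $H_p$ on $\Sigma$. ∎

## 3. Classical mechanics near the top

### 3.1. Outgoing and incoming arcs

Over a small open ball $B$ centred at $0$, the local unstable and stable manifolds are
$$\Lambda_\pm^0=\{(x,\pm\nabla\varphi(x)):x\in B\},\qquad |\nabla\varphi|^2=E_0-V,\qquad\varphi=\tfrac14Lx\cdot x+O(|x|^3).$$
Take $B$ so small that $2\varphi''\ge\lambda/2$ on $\overline B$. The flow $X_t$ of $-2\nabla\varphi$ then contracts $\overline B$ exponentially, and $\dot X=-LX+O(|X|^2)$. Gronwall's lemma gives $X_t=O(e^{-\lambda t})$. Duhamel's formula then gives, for some $\delta\in(0,\lambda]$ and uniformly on $\overline B$,
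$$X_t(x)=e^{-\lambda t}g(x)+O(e^{-(\lambda+\delta)t}),\qquad \dot X_t=-\lambda X_t+O(e^{-(\lambda+\delta)t}),\qquad Lg=\lambda g,\tag{3}$$
with $g$ continuous. Define
$$w(x)=\exp\int_0^\infty\big(\mu-\Delta\varphi(X_t(x))\big)dt,\qquad\text{so that}\qquad \frac d{dt}\ln w(X_t)=\Delta\varphi(X_t)-\mu.\tag{4}$$

Call $\gamma_k\cap\Lambda_+^0$ the *outgoing arc* of $\gamma_k$, and $\gamma_k\cap\Lambda_-^0$ its *incoming arc*. On the incoming arc, $g(x_k(t))=e^{-\lambda t}g_-^k$. On the outgoing arc, $\dot x_k=2\nabla\varphi$, and Liouville's formula gives $(\ln D_k)'=\Delta\varphi$. Hence $e^{-\mu t}D_k\,w(x_k)$ is constant there, and
$$g(x_k(t))=e^{\lambda t}g_+^k,\qquad w(x_k(t))=\mathcal M_k^+e^{\mu t}/D_k(t).\tag{5}$$

**Lemma 2.** *For large $t$, the sheet of $\Lambda_+$ along $\gamma_k(t)$ is the graph of $\nabla\psi_k$, with $\psi_k=-\varphi$ on the curve $x_k$. The Hessian $H(t)=(\varphi+\psi_k)''(x_k(t))$ annihilates $\dot x_k$ and is positive definite on $\dot x_k^\perp$. Its determinant $\det'H$ on $\dot x_k^\perp$ satisfies*
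$$\frac{w(x_k)\,|\dot x_k|}{D_k\sqrt{\det'H}}=\frac{\lambda^{3/2}|g_-^k|}{\mathcal M_k^-\sqrt{\det L}}\;e^{-\mu t}.\tag{6}$$

*Proof.* Drop the index $k$ and use the coordinates $x$ and $\eta=\xi+\nabla\varphi(x)$. Then $\Lambda_-^0=\{\eta=0\}$ and $p-E_0=\eta\cdot(\eta-2\nabla\varphi)$. The flow is $\dot x=2\eta-2\nabla\varphi$, $\dot\eta=2\varphi''\eta$. Along the incoming arc its linearization is
$$\dot Y=-L_tY+2W,\qquad\dot W=L_tW,\qquad L_t=2\varphi''(x(t))\to L.$$
The tangent space of $\Lambda_+$ is spanned by $(\dot x,0)$ and the $n-1$ solutions $(Y_j,W_j)=\partial_{y_j'}\gamma$. Since $p=E_0$ on $\Lambda_+$, we have $W_j\perp\dot x$. By (H4), the $W_j$ form a basis of $\dot x^\perp$.

Let $\Pi(t,\tau)$ be the propagator of $\dot Y=-L_tY$. Its norm is at most $e^{-\lambda(t-\tau)/2}$, and $W(\tau)=\Pi(t,\tau)^{\mathsf T}W(t)$. For a fixed time $t_1$ on the arc,
$$Y(t)=\Pi(t,t_1)Y(t_1)+\Big(2\int_{t_1}^t\Pi(t,\tau)\Pi(t,\tau)^{\mathsf T}d\tau\Big)W(t).$$
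By dominated convergence, the bracket tends to $2\int_0^\infty e^{-2\tau L}d\tau=L^{-1}$. On the span of the $(Y_j,W_j)$ we have $|Y(t_1)|\lesssim|W(t_1)|\le|W(t)|$, so $Y=L^{-1}W+o(|W|)$.

By (3) and (H5), $\dot x/|\dot x|\to-\hat g$, where $\hat g=g_-/|g_-|$. So the tangent space converges to the graph $W=(L-\lambda\hat g\hat g^{\mathsf T})Y$. This proves the first two assertions and shows that $\det'H\to\det L/\lambda$.

Since $W\cdot\dot x$ is conserved, $\dot W=L_tW$ has a solution $W_0$ with $W_0\cdot\dot x=1$. As $W_j=HY_j$,
$$D^2\,{\det}'H=|\det(\dot x,W_1,\dots,W_{n-1})|=|\dot x|^2\,|\det(W_0,W_1,\dots,W_{n-1})|.$$
The last determinant has logarithmic derivative $\operatorname{tr}L_t=2\Delta\varphi$. By (4), the left side of (6) is therefore a positive constant times $e^{-\mu t}$. Now let $t\to\infty$. Since $w\to1$ and $|\dot x|\sim\lambda|g_-|e^{-\lambda t}$, the limit $\mathcal M^-$ exists, is positive, and gives the stated constant. ∎

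Shrink $B$ so that Lemma 2 holds on the whole of each incoming arc. Define
$$\varpi_k(t)=\frac{\mathcal M_k^-e^{i\sigma t}}{D_k(t)}\times\begin{cases}e^{-iA_k/h+i\pi\nu_k/2}&\text{on the outgoing arc,}\\1&\text{on the incoming arc.}\end{cases}$$
We say that $u$ is *WKB of size $m$ with coefficient $\alpha$* at a point $\gamma_k(t)$ of the outgoing arc if
$$u=ae^{i\varphi/h}\text{ at }\gamma_k(t),\qquad a\in S(m),\qquad a(x_k(t))=\alpha\,\varpi_k(t)+O(hm).$$
On the incoming arc we use $\psi_k$ in place of $\varphi$. The phases normalized as in (C) are $\varphi$ and $A_k+\psi_k$. So (C) says that *size and coefficient are preserved along $\gamma_k$ as long as $\mathrm{WF}((P-z)u)$ is not met.*

### 3.2. The two-point action

Shrinking $B$ again and cutting off the cubic remainder in (H2), extend $V|_B$ to $\mathbb R^n$ with $-2V''\ge\lambda^2/2$. The extension is used only in this subsection. The functional
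$$\int_0^t\big(\tfrac14|\dot q|^2+E_0-V(q)\big)d\tau,\qquad q(0)=x,\quad q(t)=y,$$
is strictly convex and coercive. So it has a unique critical point $q$, which solves $\ddot q=-2\nabla V(q)$. Call the critical value $\Phi(t,x,y)$. Then $\Phi$ is symmetric in $x,y$, and
$$\nabla_x\Phi=-\tfrac12\dot q(0),\qquad\nabla_y\Phi=\tfrac12\dot q(t),\qquad\partial_t\Phi=E_0-p\big(q(\tau),\tfrac12\dot q(\tau)\big)\ \text{ for every }\tau.\tag{7}$$
From now on $t\ge t_0$ and $x,y\in\overline B$. Since $|q|^2$ is convex in $\tau$, the path stays in $\overline B$.

If $-\ddot Y+Q(\tau)Y=F$ on $[0,t]$, with $Q$ a bounded symmetric matrix and $Q\ge\lambda^2/2$, then
$$\|Y\|_\infty+\|\dot Y\|_\infty\lesssim|Y(0)|+|Y(t)|+\|F\|_\infty,\qquad\text{uniformly in }t.\tag{8}$$
Indeed, at an interior maximum of $|Y|$ we have $Y\cdot\ddot Y\le0$, so $|Y|\le2\lambda^{-2}|F|$. The equation then bounds $\ddot Y$, and hence $\dot Y$.

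In particular there are no conjugate points. So $q$ is smooth in $(t,x,y)$, and $J=|\det\Phi''_{xy}|^{1/2}$ is positive. Differentiating Newton's equation and using (8) inductively, we see that all $(x,y)$-derivatives of $q$ and $\dot q$ are bounded uniformly in $t$. By (7) with $\tau=t$, *all derivatives of $\Phi$ of positive order are bounded.*

Let $\mathcal T=\partial_t+2\nabla_y\Phi\cdot\nabla_y$. Its characteristics are the paths $q$, so every smooth $b$ satisfies
$$b(t,x,y)=b(t_0,x,q(t_0))+\int_{t_0}^t(\mathcal Tb)(\tau,x,q(\tau))\,d\tau.\tag{9}$$
Let $\mathcal B$ be the Fréchet algebra of functions on $[t_0,\infty)\times\overline B^2$ that are $O(e^{\varepsilon t})$ with all derivatives, for every $\varepsilon>0$. Formula (9) solves the transport equation in $\mathcal B$, continuously in the initial value and in the right side $\mathcal Tb\in\mathcal B$. (The chain rule controls the $(x,y)$-derivatives, and the equation controls the $t$-derivatives.)

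Applying $\partial_x\partial_y$ to $\partial_t\Phi+|\nabla_y\Phi|^2+V(y)=E_0$ gives $\mathcal T\Phi''_{xy}=-2\Phi''_{xy}\Phi''_{yy}$. Hence
$$\mathcal T\ln J=-\Delta_y\Phi,\qquad\ln J\in\mathcal B.\tag{10}$$

**Lemma 3.** *Write $\Phi=\varphi(x)+\varphi(y)+e^{-\lambda t}f$ and $J=e^{-\mu t}\tilde J$. The functions*
$$f_\infty=-\lambda\,g(x)\cdot g(y),\qquad\tilde J_\infty=\sqrt{\det L}\;w(x)w(y)$$
*are smooth. For some $\kappa\in(0,\frac12]$, both $f-f_\infty$ and $\tilde J-\tilde J_\infty$ are $O(e^{-\kappa\lambda t})$ with all derivatives.*

*Proof.* We first reduce to pointwise estimates. Suppose that $F(t,x,y)=F_\infty(x,y)+O(e^{-\varepsilon t})$ and that every derivative of $F$ is $O(e^{\lambda t})$. Apply the interpolation inequality $\|\cdot\|_{C^j}\lesssim\|\cdot\|_{C^0}^{1-j/N}\|\cdot\|_{C^N}^{j/N}$, with $N$ large, to $F(t+1,\cdot)-F(t,\cdot)$ on unit time intervals, and sum. This shows that $F_\infty$ is smooth and that $F-F_\infty=O(e^{-\varepsilon t/2})$ with all derivatives. It therefore suffices to prove that $f$ and $\ln\tilde J$ converge uniformly at an exponential rate.

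*The phase.* Both $X_\tau(x)$ and $X_{t-\tau}(y)$ solve Newton's equation. Moreover $\nabla V(a+b)-\nabla V(a)-\nabla V(b)=O(|a||b|)$. So their sum satisfies the equation and the boundary conditions up to $O(e^{-\lambda t})$. Applying (8) to the difference, with $Q$ an average of $-2V''$, gives
$$q(\tau)=X_\tau(x)+X_{t-\tau}(y)+O(e^{-\lambda t})\quad\text{in }C^1([0,t]).\tag{11}$$
Evaluate the energy in (7) at $\tau=t/2$. By (3) and (H2),
$$\partial_t\Phi=\tfrac14\lambda^2e^{-\lambda t}\big(|g(x)+g(y)|^2-|g(x)-g(y)|^2+O(e^{-\delta t/2})\big)=\lambda^2e^{-\lambda t}\big(g(x)\cdot g(y)+O(e^{-\delta t/2})\big).$$
By (7) and (11), $\nabla_{x,y}\Phi\to(\nabla\varphi(x),\nabla\varphi(y))$. Also $\Phi(t,0,0)=0$, so $\Phi\to\varphi(x)+\varphi(y)$. Integrating from $t$ to $\infty$ gives $f=f_\infty+O(e^{-\delta t/2})$.

*The amplitude.* We now know that $\Delta_y\Phi=\Delta\varphi(y)+O(e^{-\lambda t})$. By (9) and (10),
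$$\ln\tilde J(t,x,y)=\ln\tilde J(t_0,x,q(t_0))+\int_{t_0}^t\big(\mu-\Delta_y\Phi(\tau,x,q(\tau))\big)d\tau.$$
For $\tau\le t/2$, (11) lets us replace $q(\tau)$ by $X_\tau(x)$ with error $O(e^{-\lambda t/2})$. The integrand is then independent of $t,y$, and is $O(e^{-\lambda\tau})$ because $\Delta\varphi(0)=\mu$. For $\tau\ge t/2$, the integrand is $\mu-\Delta\varphi(X_{t-\tau}(y))+O(e^{-\lambda t/2})$. Hence $\ln\tilde J$ converges exponentially to $\ln w(y)$ plus a function of $x$.

By symmetry, the limit of $\tilde J$ is a constant times $w(x)w(y)$. At $x=y=0$ the Jacobi equation is $\ddot Y=L^2Y$, so $J^2=\prod_j\lambda_j/(2\sinh\lambda_jt)$. The constant is therefore $\sqrt{\det L}$. ∎

## 4. Green's formula

For $0\le t\le t_0$, let $U(t)=e^{-it(P-E_0)/h}$. For $t\ge t_0$, continue its kernel on $B\times B$ by
$$U(t,x,y)=(2\pi ih)^{-n/2}e^{i\Phi/h}Jb,$$
where $b$ is chosen as follows. By (7) and (10),
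$$\big(\partial_t+\tfrac ih(P_y-E_0)\big)\big(e^{i\Phi/h}Jb\big)=e^{i\Phi/h}J\,\big(\mathcal Tb-ihJ^{-1}\Delta_y(Jb)\big).$$
Use (9) to solve $\mathcal Tb_0=0$ with the initial value $b^0$ of (B). Then solve $\mathcal Tb_j=iJ^{-1}\Delta_y(Jb_{j-1})$ with initial value $0$. Since $\ln J\in\mathcal B$, each $b_j$ is bounded in $\mathcal B$. A Borel sum $b\sim\sum h^jb_j$ satisfies
$$b|_{t=t_0}=b^0,\qquad b-1=O(h)\text{ in }\mathcal B,\qquad\mathcal Tb-ihJ^{-1}\Delta_y(Jb)=O(h^\infty)\text{ in }\mathcal B.\tag{12}$$
By (2) and Lemma 3, $e^{i\sigma t}J=O(e^{-\lambda t/3})$. So all the time integrals below converge absolutely.

Fix a smooth $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $T\ge t_0$ independent of $h$, put
$$G_T=\int\vartheta(t-T)\,e^{i\sigma t}U(t)\,dt.$$

**Lemma 4.** *Let $v\in H^2$ and $F$ be tempered and supported in a fixed compact subset of $B$.*

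*(a) If $F=\frac ih(P-z)v$ and the backward orbit of $\rho\in\Lambda_+^0$ misses $\mathrm{WF}(F)$, then $v=G_TF$ at $\rho$, for every $T$.*

*(b) If $\mathrm{WF}(F)\cap\Lambda_-^0=\emptyset$, then $G_TF=O(h^\infty)$ for all large $T$.*

*(c) On a compact subset of $B\times B$ where $g(x)\cdot g(y)\ne0$, and for all large $T$, the kernel of $G_T$ is*
$$(2\pi ih)^{-n/2}\,h^s\,e^{i(\varphi(x)+\varphi(y))/h}\,d(x,y),$$
*where $d\in S(1)$ and*
$$d(x,y)=\lambda^{-1}\sqrt{\det L}\;w(x)w(y)\,\Gamma(s)\,\big(i\lambda\,g(x)\cdot g(y)\big)^{-s}+O(h^\kappa).\tag{13}$$

*Proof.* (a) We have $\partial_t(e^{i\sigma t}U(t)v)=-e^{i\sigma t}U(t)F$ exactly for $t\le t_0$. For $t\ge t_0$, (12) and integration by parts in $y$ give the same identity up to $O(h^\infty e^{-\lambda t/4})$. Integrating in $t$ gives **Green's formula**
$$v=\int_0^\infty e^{i\sigma t}U(t)F\,dt+O(h^\infty)\quad\text{in }L^2(B).$$
So $v-G_TF$ involves only times $t\le T+1$. For these times, $U(t)$ moves wavefront sets by $\exp(tH_p)$, uniformly in $t$. This is Egorov's theorem for $t\le t_0$. For $t\ge t_0$ it is non-stationary phase, since (7) and time reversal give $\exp(tH_p)(y,-\nabla_y\Phi)=(x,\nabla_x\Phi)$. Hence these times contribute nothing at $\rho$.

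(b) By Lemma 3, $(y,-\nabla_y\Phi)\to(y,-\nabla\varphi(y))\in\Lambda_-^0$ uniformly as $t\to\infty$. So (A) gives $e^{i\sigma t}U(t)F=O(h^\infty e^{-\lambda t/4})$ for $t\ge T$, if $T$ is large.

(c) Substitute $e^{-\lambda t}=hr$. Then $e^{(i\sigma-\mu)t}=(hr)^s$ and $r\partial_r=-\lambda^{-1}\partial_t$, and
$$d=\frac1\lambda\int_0^\infty r^{s-1}e^{irf}a\,dr,\qquad a=\vartheta(t-T)\,\tilde Jb.$$
We may replace $f$ by $f_\infty+\vartheta(t-T+1)(f-f_\infty)$ without changing the integral. For large $T$, the derivative $\partial_r(rf)=f-\lambda^{-1}\partial_tf$ is then bounded away from $0$ for all $r>0$.

By (12), $b-1=O(he^{\lambda t/4})=O(h^{3/4}r^{-1/4})$. With Lemma 3 this gives, for all $r>0$,
$$f=O(1),\qquad a=O(1+r^{-1/4}),\qquad |f-f_\infty|+|a-\tilde J_\infty|=O\big(h^\kappa(r^\kappa+r^{-1/4})\big).$$
These bounds persist under any number of derivatives $r\partial_r$, $\partial_x$, $\partial_y$.

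Split the integral smoothly into the regions $r\le2$ and $r\ge1$. In the first, the integrand is $O(r^{-11/12})$ by (2). In the second, each integration by parts in $r$ gains a factor $r^{-1}$, while each $(x,y)$-derivative loses at most a factor $r$. Hence $d\in S(1)$.

After enough integrations by parts, the same bounds show that replacing $(f,a)$ by $(f_\infty,\tilde J_\infty)$ changes the result by $O(h^\kappa)$. Finally,
$$\int_0^\infty r^{s-1}e^{-ir\omega}dr=\Gamma(s)(i\omega)^{-s}\qquad(\operatorname{Im}\omega<0).$$
Once the tail has been integrated by parts, both sides are continuous up to real $\omega\ne0$. Taking $\omega=-f_\infty$ gives (13). ∎

Fix $\chi\in C_c^\infty(B)$ equal to $1$ on a ball $B'$ centred at $0$. Fix points $\rho_k=\gamma_k(\tau_k)$ on the outgoing arcs, lying over $B'$.

**Proposition 5 (passing the top).** *Let $u$ be tempered, with $(P-z)u=O(h^\infty)$ near $\operatorname{supp}\chi$ and $\mathrm{WF}(u)\cap\Lambda_-^0\subset\Lambda_+$.*

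*(i) If $\mathrm{WF}(u)$ misses the incoming arcs, then $0\notin\mathrm{WF}(u)$.*

*(ii) $u=a_ke^{i\varphi/h}$ at $\rho_k$, where $a_k\in S(h^{-N})$ for some $N$, on a fixed ball $B_k$ around $x_k(\tau_k)$.*

*(iii) These same functions $a_k$ have the following property. If $u$ is WKB of size $m$ with coefficient $\alpha_\ell$ along the incoming arc of each $\gamma_\ell$, then*
$$a_k\in S(|\alpha|+hm)\text{ on }B_k,\qquad\frac{a_k(x_k(\tau_k))}{\varpi_k(\tau_k)}=(M\alpha)_k+O(h^\kappa|\alpha|+hm).$$

*Proof.* Apply Lemma 4 to $v=\chi u$ and $F=\frac ih(P-z)v=\frac ih[P,\chi]u+O(h^\infty)$. By elliptic regularity, $F$ is tempered. Its wavefront set lies over $\operatorname{supp}\nabla\chi$, so it misses the backward orbits of $0$ and of the $\rho_k$. It meets $\Lambda_-^0$ only on the incoming arcs. Parts (a) and (b) of Lemma 4 now give (i).

Let $\Xi$ be the intersection of $\operatorname{supp}\nabla\chi$ with the projections of the incoming arcs. By (H5), there are balls $B_k$ and a cutoff $\chi_1\in C_c^\infty(B)$, equal to $1$ near $\Xi$, such that $g(x)\cdot g(y)\ne0$ on $\overline{B_k}\times\operatorname{supp}\chi_1$. Lemma 4(b) discards $(1-\chi_1)F$. For large $T$, parts (a) and (c) then give (ii), with
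$$a_k(x)=(2\pi ih)^{-n/2}h^s\int e^{i\varphi(y)/h}\,d(x,y)\,\chi_1(y)F(y)\,dy,\qquad x\in B_k.\tag{14}$$

Now assume the hypothesis of (iii). By a partition of unity, $u=\tilde a_\ell e^{i\psi_\ell/h}$ along the part of the $\ell$-th incoming arc over $\Xi$. Here $\tilde a_\ell\in S(m)$ is supported in a thin tube around the curve $x_\ell$. By Lemma 2, the critical points of $\varphi+\psi_\ell$ in this tube are exactly the points of that curve. So
$$\tfrac ih[P,\chi]\sum_\ell\tilde a_\ell e^{i\psi_\ell/h}=\sum_\ell\big(2\nabla\psi_\ell\cdot\nabla\chi\;\tilde a_\ell+S(hm)\big)e^{i\psi_\ell/h}$$
equals $F$ at every point of $\Lambda_-^0$. By (A), substituting it for $F$ in (14) changes $a_k$ by $O(h^\infty)$, with all derivatives.

Apply stationary phase in the $n-1$ directions normal to $x_\ell$. The critical value is $0$, the normal Hessian is positive definite, and $2\nabla\psi_\ell=\dot x_\ell$ on the curve. Using (2), we obtain
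$$a_k(x)=\frac{h^s}{(2\pi ih)^{1/2}}\sum_\ell\alpha_\ell\int d(x,x_\ell(t))\,\frac{\varpi_\ell(t)\,|\dot x_\ell(t)|}{\sqrt{\det'H(t)}}\;\frac d{dt}\chi(x_\ell(t))\,dt+S(hm),$$
where each integral is over an incoming arc. Thus $a_k\in S(|\alpha|+hm)$.

Insert (13), (6) and $g(x_\ell(t))=e^{-\lambda t}g_-^\ell$. The time-dependent factors multiply to $e^{\lambda st}e^{i\sigma t}e^{-\mu t}=1$, and $\int\frac d{dt}\chi(x_\ell)\,dt=1$. Hence
$$a_k(x)=h^{s-\frac12}e^{-\frac{i\pi}4}\sqrt{\frac\lambda{2\pi}}\,\Gamma(s)\,w(x)\sum_\ell|g_-^\ell|\big(i\lambda\,g(x)\cdot g_-^\ell\big)^{-s}\alpha_\ell+O(h^\kappa|\alpha|+hm).$$
Set $x=x_k(\tau_k)$, use (5), and divide by $\varpi_k(\tau_k)$. The resulting matrix is exactly (1). ∎

## 5. Proof of the theorem

### 5.1. A source and a detector on each loop

Choose $\beta_k\in S(1)$, holomorphic in $z$, with fixed compact support in $B\setminus\operatorname{supp}\chi$. We require that this support avoid the projections of the outgoing arcs other than the $k$-th, and that
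$$\int\frac{\beta_k(x_k(t))}{\varpi_k(t)}\,dt=1\qquad\text{(integral over the outgoing arc)}.$$
For example, multiply a fixed normalized bump function by $\varpi_k(t(x))$, where $t(x)$ is the time on that arc at which $|x_k(t)|=|x|$. Choose a point $\gamma_k(\tau_k')$ of the outgoing arc beyond $\operatorname{supp}\beta_k$. Define
$$R_-c=\frac hi\sum_kc_k\beta_ke^{i\varphi/h},\qquad(R_+u)_k=\frac{(2\pi h)^{-n/2}}{\varpi_k(\tau_k')}\int_Bu(x)\,e^{-i\varphi(x)/h-|x-x_k(\tau_k')|^2/2h}\,dx.$$

*The detector reads the coefficient.* It pairs $u$ with a coherent state at $\gamma_k(\tau_k')$. So if $u$ is WKB of size $m$ there, then $(R_+u)_k$ is its coefficient, up to $O(hm)$.

*The source adds $c_k$ to the coefficient.* We have
$$(P-z)(ae^{i\varphi/h})=\tfrac hi\,e^{i\varphi/h}\big(2\nabla\varphi\cdot\nabla+\Delta\varphi-i\sigma-ih\Delta\big)a.$$
Solving the transport equations outward from $B'$ gives $\hat a_k\in S(1)$, vanishing on $B'$, such that $(P-z)(\hat a_ke^{i\varphi/h})=\frac hi\beta_ke^{i\varphi/h}+O(h^\infty)$ in $B$. Since $\varpi_k$ solves the homogeneous leading equation along $x_k$, the coefficient of $\hat a_ke^{i\varphi/h}$ at $\gamma_k(\tau'_k)$ is $1+O(h)$.

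If $(P-z)u=R_-c+O(h^\infty)$ in $B$ with $c=O(m)$, we may therefore apply (C) to $u-c_k\hat a_ke^{i\varphi/h}$. It shows that size $m$ and coefficient $\alpha'$ at $\rho_k$ become size $m$ and coefficient $\alpha'+c_k$ at $\gamma_k(\tau_k')$.

**Proposition 6.** *Let $u\in H^2$ and $c\in\mathbb C^K$ be tempered, with $(P_\theta-z)u=R_-c+O(h^\infty)$. Put $\alpha=R_+u$. Then*
$$c=(I-M)\alpha+O(h^\kappa|\alpha|+h^\infty).$$
*If $\alpha=O(h^\infty)$, then $u=O(h^\infty)$.*

*Proof.* Suppose that a point of $\mathrm{WF}(u)\cap\Lambda_-^0$ lies outside $\Lambda_+$. Its orbit misses $\mathrm{WF}(R_-c)\subset\Lambda_+$. By Lemma 1, this orbit is bounded in the past as well as in the future, which contradicts (H3). So Proposition 5 applies and provides the functions $a_k$.

Call $m$ *admissible* if $|c|+|\alpha|=O(m)$ and $a_k\in S(m)$ on $B_k$ for all $k$. Some negative power of $h$ is admissible.

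Let $m$ be admissible, and put $\alpha_k'=a_k(x_k(\tau_k))/\varpi_k(\tau_k)$. Following $u$ from $\rho_k$ through the source to the detector gives
$$\alpha=\alpha'+c+O(hm).$$
By (C), $u$ is then WKB of size $m$ with coefficient $\alpha_k$ along the $k$-th incoming arc. Proposition 5(iii) now gives
$$a_k\in S(|\alpha|+hm),\qquad c=(I-M)\alpha+O(h^\kappa|\alpha|+hm).$$
So $|\alpha|+hm$ is admissible. By iteration, $|\alpha|+h^N$ is admissible for every $N$. This proves the first claim.

If $\alpha=O(h^\infty)$, then $c$ and the $a_k$ are $O(h^\infty)$. Thus $(P_\theta-z)u=O(h^\infty)$ and $\rho_k\notin\mathrm{WF}(u)$. By Lemma 1, $\mathrm{WF}(u)$ is a compact, backward invariant subset of $\Sigma$. It therefore misses the incoming arcs, and Proposition 5(i) gives $0\notin\mathrm{WF}(u)$.

If $\mathrm{WF}(u)$ were nonempty, the backward limit set of one of its points would contain a full bounded trajectory. By (H3) that trajectory tends to $0$, which would force $0\in\mathrm{WF}(u)$. So $\mathrm{WF}(u)=\emptyset$, and $u=O(h^\infty)$ by Lemma 1. ∎

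It follows that, for some $N$ and all small $h$,
$$\|u\|+|c|\le h^{-N}\|\mathcal P(z)(u,c)\|,\qquad z\in\Omega_C.$$
Otherwise there would be a sequence with $\|u\|+|c|=1$ and $\mathcal P(u,c)=O(h^\infty)$, contradicting Proposition 6. Since $\mathcal P$ is Fredholm of index $0$, it is invertible, with polynomially bounded inverse. For $K=0$ this already proves the theorem, so assume $K\ge1$.

Apply Proposition 6 to $(u,c)=\mathcal P^{-1}(0,\alpha)$ with $|\alpha|=1$. This gives, uniformly on every $\Omega_C$,
$$E_{-+}=I-M+O(h^\kappa),\qquad\det E_{-+}=Z+O(h^\kappa).\tag{15}$$

### 5.2. Counting zeros

We claim that there is $\varepsilon>0$ with the following two properties, for small $h$ and $z\in\Omega_{C+1}$. First, $Z$ has at most $K$ zeros within distance $\varepsilon h/|\ln h|$ of $z$. Second,
$$|Z(z)|\ge\varepsilon\min\Big(1,\ \frac{|\ln h|}h\operatorname{dist}\big(z,Z^{-1}(0)\big)\Big)^K.\tag{16}$$

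Suppose that one of these fails along a sequence $(h,z)$ with $h\to0$ and $\varepsilon\to0$. By (2), we may assume that $M(z)\to M_0$. Then (1) gives
$$Z\big(z+\omega h/|\ln h|\big)\longrightarrow\det\big(I-e^{i\omega/\lambda}M_0\big),$$
locally uniformly in $\omega\in\mathbb C$. The limit is a polynomial in $e^{i\omega/\lambda}$ of degree at most $K$, with constant term $1$. So it vanishes at $\omega=0$ to some order $j$ with $0\le j\le K$. By Hurwitz's theorem, in a fixed disc around $0$ the left side equals $(\omega-\omega_1)\cdots(\omega-\omega_j)$ times a function bounded away from zero. This gives both properties along the sequence, a contradiction.

Take $\zeta=\kappa/K$. By the first property, a component of $\mathcal N$ that meets $\Omega_C$ consists of at most $K$ discs. Its closure therefore lies in $\Omega_{C+1}$. On $\Omega_{C+1}\setminus\mathcal N$, (16) gives $|Z|\ge\varepsilon h^\kappa|\ln h|^K$. By (15), for small $h$,
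$$|\det E_{-+}-Z|\le\tfrac12|Z|\qquad\text{on }\Omega_{C+1}\setminus\mathcal N.$$
Rouché's theorem on each component, together with (E), proves (b). On $\Omega_C\setminus\mathcal N$, Cramer's rule gives $E_{-+}^{-1}=O(h^{-\kappa})$. Then (E) and (D) prove (a). ∎

## References

[1] J.-F. Bony, S. Fujiié, T. Ramond, M. Zerzeri, *Resonances for homoclinic trapped sets*, Astérisque 405 (2018); arXiv:1603.07517.

[2] J.-F. Bony, S. Fujiié, T. Ramond, M. Zerzeri, *Microlocal kernel of pseudodifferential operators at a hyperbolic fixed point*, J. Funct. Anal. 252 (2007), 68–125.

[3] J.-F. Bony, S. Fujiié, T. Ramond, M. Zerzeri, *Barrier-top resonances for non globally analytic potentials*, J. Spectr. Theory 9 (2019); arXiv:1610.06384.

[4] I. Alexandrova, J.-F. Bony, T. Ramond, *Semiclassical scattering amplitude at the maximum of the potential*, Asymptot. Anal. 58 (2008), 57–125.

[5] S. Bolotin, P. Rabinowitz, *A variational construction of chaotic trajectories for a reversible Hamiltonian system*, J. Differential Equations 148 (1998), 364–387.

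[6] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[7] D. Fujiwara, *Remarks on convergence of the Feynman path integrals*, Duke Math. J. 47 (1980), 559–600; and *Rigorous Time Slicing Approach to Feynman Path Integrals*, Springer, 2017.

[8] C. Gérard, J. Sjöstrand, *Semiclassical resonances generated by a closed trajectory of hyperbolic type*, Comm. Math. Phys. 108 (1987), 391–421.

[9] B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit III*, Math. Nachr. 124 (1985), 263–313.

[10] W. Hunziker, *Distortion analyticity and molecular resonance curves*, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986), 339–358.

[11] V. P. Maslov, M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics*, Reidel, 1981.

[12] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007), 2095–2141.

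[13] M. Zworski, *Semiclassical Analysis*, AMS, 2012.
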